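\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\p{\partial}
\def\bp{\bar\partial}
\def\tK{\tilde K}
\def\tr{{\rm tr}\,}
\def\calN{{\cal N}}
\def\calE{{\cal E}}
\begin{document}

\title{\bf A Note on Multi-String Interactions in PP-Wave\\
Light Cone String Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study pp-wave light-cone diagrams with any number of strings and loops, at arbitrary $\mu$. First, we show that the bosonic Neumann coefficients factorize over the interaction points, and that the two bosonic constituents of the prefactor are related by a positive Hermitian orthogonal matrix $h$. We then find that the symmetric bosonic prefactor is proportional to the Laplacian of the Neumann matrix with respect to the position of the interaction point. For three strings this is the cos/sin energy-difference rule of Lee, Moriyama and Park. Finally, we show that $h$ obeys the $tt^*$ equations, and that these determine it uniquely on tree diagrams. For four strings, all the bosonic Neumann coefficients and the determinant follow from the cubic vertex and one uniquely specified solution of the sinh-Gordon equation.
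\end{abstract}

\section{Introduction}

Strings on the pp-wave are described in the light-cone gauge by free worldsheet fields of mass $\mu$ \cite{M}, and are believed to be dual to a sector of ${\cal N}=4$ SYM theory with large $R$ charge \cite{BMN}. Their cubic vertex \cite{SV1,SV2} is a Gaussian state, given by the Neumann coefficients, times a prefactor $K^i\tK^jv_{ij}$. The Neumann coefficients factorize into Neumann vectors \cite{S,P}. Using this, Lee, Moriyama and Park \cite{LMP} showed that for bosonic states the prefactor acts as the energy difference of the cos modes minus that of the sin modes. The Neumann vectors were later computed for all $\mu$ \cite{HSSV,LSS} and studied by bootstrap methods \cite{BJ}. Evidence for an integrable structure at small $\mu$ was given in \cite{BSST}.

All these results concern a single interaction point. At $\mu=0$ a general diagram is solved by a conformal map \cite{Man}, but this method is lost once $\mu\neq0$. To our knowledge, pp-wave diagrams with several vertices have been treated only through infinite sums over intermediate states, as in \cite{GORSY}.

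In this note we address three questions about such diagrams.

The first is what replaces the rule of \cite{LMP}. Let $\rho_I$ be the positions of the interaction points, and let $\calN^{ij}$ be the exponent of the Gaussian state of the whole diagram. At any genus we shall find
\be
K_I^{(i}\tK_I^{j)}=\frac{1}{2\pi\mu\,h_{II}}\,
\frac{\p^2\calN^{ij}}{\p\rho_I\,\p\bar\rho_I},
\label{main}
\ee
where $h_{IJ}$ is a finite matrix with one row for each interaction point. For the cubic vertex $h=1$.

The second is how a diagram depends on the $\rho_I$. We shall obtain a closed system of equations in finite matrices. The matrix $h$ obeys the $tt^*$ equations \cite{CV1}, and the Neumann vectors solve the associated linear problem at discrete values of the spectral parameter.

The third is whether these equations determine the answer. We shall prove that they fix $h$ on tree diagrams with any number of strings. For four strings they reduce to one scalar boundary value problem.

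Several of our tools are known. The deformation argument goes back to Sato, Miwa and Jimbo \cite{SMJ}. Cecotti and Vafa \cite{CV2} related it to $tt^*$ geometry and to Landau--Ginzburg quantum mechanics, and their matrix $g$ is the analogue of $h$ for spin fields on the plane. Logarithmic superpotentials, which have the form of the Mandelstam map, were studied in \cite{CGV,BC}. First variations of the resolvent and of its expansion at cone points were computed in \cite{KK,HK,HKK}, and our uniqueness proof uses an inequality of Simpson \cite{Sim}. Thus the $tt^*$ equations themselves are not new. The new results are the formulae that express the Neumann coefficients and prefactors of a general pp-wave diagram through them, and the boundary conditions that select the string solution.

We derive the factorization in sec.~2 and the prefactor formula in sec.~3. The differential equations are obtained in sec.~4. They are applied to tree diagrams in sec.~5 and to four strings in sec.~6. Only the bosonic fields are treated.

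\section{Neumann coefficients}

In this section we define $h$ and extend the factorization theorem of \cite{S,P} to an arbitrary diagram.

A diagram $\Sigma$ of genus $g$ with $M$ strings is a flat surface with coordinate $\rho=\tau+i\sigma$, where $\tau$ is single-valued \cite{Man,GW}. String $r$ is a half-infinite cylinder of circumference $2\pi|\alpha_r|$, incoming if $\alpha_r>0$ and outgoing if $\alpha_r<0$. Generically there are $n=2g-2+M$ interaction points $P_I$, each a cone of angle $4\pi$. Near $P_I$ we choose a coordinate $z=z_I$ with $\rho-\rho_I=z^2/2$. Writing $\p=\p/\p\rho$, a \emph{solution} will always mean a solution of
\be
(4\p\bp-\mu^2)v=0,\qquad \mu>0.
\label{KG}
\ee

We label the oscillators in the exp basis by $A=(r,m)$, $m\in\mathbb Z$, and set
\be
\omega_A=\sqrt{m^2+\mu^2\alpha_r^2},\quad
E_A=\frac{\omega_A}{\alpha_r},\quad k_A=\frac{m}{\alpha_r},\quad
\mu\lambda_A^{\pm1}=E_A\pm k_A .
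\ee
The growing and decaying modes on string $r$ are
\be
\psi_A^\pm=\frac{e^{\mp(E_A\tau+ik_A\sigma)}}{\sqrt{4\pi\omega_A}},\qquad
\p\psi_A^\pm=\mp\frac{\mu\lambda_A}{2}\psi_A^\pm,\qquad
\bp\psi_A^\pm=\mp\frac{\mu}{2\lambda_A}\psi_A^\pm,
\ee
and we take them to vanish on the other strings. On the state $\exp(\frac12\sum N_{AB}a_A^\dagger a_B^\dagger)|{\rm vac}\rangle$, the field $X=i\sum(a_A\psi_A^--a_A^\dagger\psi_A^+)$ acts as $-i\sum a_A^\dagger w_A$, where
\be
w_A=\psi_A^+-\sum_BN_{AB}\psi_B^- .
\label{w}
\ee
Continuity at the vertices and free evolution between them therefore say that $w_A$ extends to a solution on all of $\Sigma$, bounded near each $P_I$. This defines the Neumann coefficients $N_{AB}$.

We shall repeatedly use the following fact.
\begin{quote}
(U) A solution which is bounded near every $P_I$ and decays on every string is zero.
\end{quote}
Indeed, near $P_I$ equation (\ref{KG}) reads $4\p_z\p_{\bar z}v=\mu^2|z|^2v$. Bounded solutions are thus smooth in $z$, and the maximum principle applies. Solutions with prescribed growth or poles exist, as one sees by cutting off the prescribed term and correcting it with $(\mu^2-4\p\bp)^{-1}$.

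With $d=|\rho-\rho_I|=|z|^2/2$, the two local solutions
\be
\chi_-=\frac{\cosh\mu d}{z}=\frac1z+\cdots,\qquad
\chi_+=\frac{2\sinh\mu d}{\mu\bar z}=z+\cdots
\ee
satisfy $\p\chi_+=\chi_-$ and $\bp\chi_-=\mu^2\chi_+/4$. The solutions that we need have the form
\be
v=c_I\chi_-+\tilde c_I\bar\chi_-+{\rm const}+K_I\chi_++\tK_I\bar\chi_++O(|z|^2)
\label{local}
\ee
near $P_I$, and $v=\sum(f_A^+\psi_A^++f_A^-\psi_A^-)$ on the strings, with finitely many $f_A^+\neq0$. The operator $\p$ lowers the angular momentum in the $z$ plane by two. Hence, if $v$ is bounded at $P_I$,
\be
\p v=K_I\chi_-+(\mbox{a bounded solution with no $\bar\chi_+$ term}).
\label{lower}
\ee
For two solutions $v,v'$, Green's formula on $\Sigma$ with small discs around the $P_I$ removed gives
\be
\sum_A(f_A^-f_A'^+-f_A^+f_A'^-)
=4\pi\sum_I(c_IK_I'-K_Ic_I'+\tilde c_I\tK_I'-\tK_I\tilde c_I').
\label{green}
\ee

Let $K_{IA}$ and $\tK_{IA}$ be the coefficients in (\ref{local}) for $v=w_A$. These are the Neumann vectors of the diagram. The bosonic constituents of the prefactor at $P_I$ are the coefficients of the singularities of $\p X^i$ and $\bp X^i$. In our normalization they act on the external strings as
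\be
K_I^i=\sum_AK_{IA}a_A^{i\dagger},\qquad
\tK_I^i=\sum_A\tK_{IA}a_A^{i\dagger}.
\ee

Next, let $u_I$ be the decaying solution whose only singularity is $\chi_-$ at $P_I$. We define $\beta$ and $h$ by its expansion at $P_J$,
\be
u_I=\delta_{IJ}\chi_-+{\rm const}+\beta_{IJ}\chi_+-\frac\mu2h_{IJ}\bar\chi_++O(|z_J|^2).
\label{u}
\ee
If $G$ is the Green function of $\mu^2-4\p\bp$, then $u_I=4\pi\p_{z_I}G(\cdot,P_I)$. Applying (\ref{green}) to pairs taken from $w_A,u_I,\bar u_I$, we find that $N$ and $\beta$ are symmetric, that $h$ is Hermitian, and that on the strings
\be
u_I=4\pi\sum_AK_{IA}\psi_A^-,\qquad \bar u_I=4\pi\sum_A\tK_{IA}\psi_A^- .
\label{uend}
\ee

Now we use (U). In each of the equations
\be
\p w_A+\frac{\mu\lambda_A}{2}w_A=\sum_IK_{IA}u_I,\qquad
\bp u_I=-\frac\mu2\sum_Jh_{IJ}\bar u_J,
\label{key}
\ee
both sides decay and have the same poles, so both equations hold. Apply $\p$ to the second one and use its complex conjugate together with (\ref{KG}). This gives $h\bar h=1$, that is,
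\be
h=h^\dagger,\qquad hh^{\rm T}=1 .
\label{orth}
\ee
We regard $K_A$ and $\tK_A$ as columns with $n$ entries. Reading off the coefficients of the decaying modes in (\ref{key}), we obtain
\be
\mu(\lambda_A+\lambda_B)N_{AB}=-8\pi\sum_{I=1}^nK_{IA}K_{IB},\qquad
K_A=-\lambda_A\,h\tK_A .
\label{fact}
\ee
This is the factorization theorem for a general diagram. Combining (\ref{orth}) and (\ref{fact}) also gives
\be
(E_A+E_B)N_{AB}=-4\pi\sum_I(K_{IA}K_{IB}+\tK_{IA}\tK_{IB}).
\label{energy}
\ee

We also need a variational description of $h$. Take $v=\sum c_Iu_I$. Let $v'$ be any decaying function which equals $c'_J/z_J$ plus a Lipschitz function near each $P_J$. Stokes' theorem for the form $\bar v'\,\bp v\,d\bar\rho$ gives
\be
\calE(v,v')\equiv\int_\Sigma\bigl(4\,\bp v\,\overline{\bp v'}+\mu^2v\bar v'\bigr)d\tau d\sigma
=2\pi\mu\sum_{I,J}c_Ih_{IJ}\bar c_J' .
\ee
So $v$ is orthogonal to all functions without poles, and
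\be
2\pi\mu\sum_{I,J}c_Ih_{IJ}\bar c_J
=\min\bigl\{\calE(v',v'):\ v'\mbox{ has poles }c_I/z_I\bigr\}.
\label{min}
\ee
In particular $h$ is positive definite.

Suppose that the cone of radius $\ell_I$ about $P_I$ is embedded and contains no other interaction point. The trial function $\sinh\mu(\ell_I-d)/(z\sinh\mu\ell_I)$, supported in this cone, has $\calE=2\pi\mu\coth\mu\ell_I$. On the other hand, $h_{II}^2=h_{II}(h^{-1})_{II}\geq1$ by (\ref{orth}) and positivity. Therefore
\be
1\leq h_{II}\leq\coth\mu\ell_I .
\label{bound}
\ee

\section{Prefactor}

In this section we derive (\ref{main}) and show that it contains the result of \cite{LMP}.

We move $P_I$ by replacing a small double cover of a disc, branched at $\rho_I$, with the one branched at a nearby point. The rest of $\Sigma$ and the coordinates on the strings are kept fixed. We write $\p_I=\p/\p\rho_I$. The move is realized by a diffeomorphism which is a translation near $P_I$ and the identity outside the disc. Pulling back gives a smooth family of coercive elliptic problems, so $w_A$ and $u_J$ depend smoothly on $\rho_I$.

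At fixed $\rho$, the derivative $\p_Iw_A$ is a decaying solution, bounded at $P_J$ for $J\neq I$. Near $P_I$, the combination $(\p_I+\p)w_A$ is the derivative at fixed $z_I$ and is bounded. Then (\ref{lower}) and (U) give the Hadamard-type formulae (compare \cite{KK,HKK})
\be
\p_Iw_A=-K_{IA}u_I,\qquad \bp_Iw_A=-\tK_{IA}\bar u_I .
\label{had}
\ee
On the strings these read
\be
\p_IN_{AB}=4\pi K_{IA}K_{IB},\qquad \bp_IN_{AB}=4\pi\tK_{IA}\tK_{IB}.
\label{dN}
\ee
Next we take the coefficient of $\bar\chi_+$ at $P_J$ in the first equation of (\ref{had}), and that of $\chi_+$ in the second. For $J=I$ the extra term $\p w_A$ does not contribute, by (\ref{lower}). Thus, for all $I$ and $J$,
\be
\p_I\tK_{JA}=\frac\mu2h_{IJ}K_{IA},\qquad
\bp_JK_{IA}=\frac\mu2h_{IJ}\tK_{JA}.
\label{dirac}
\ee

Define $\calN^{ij}=\frac12\sum N_{AB}a_A^{i\dagger}a_B^{j\dagger}$, so that the Gaussian state is $\exp(\sum_i\calN^{ii})|{\rm vac}\rangle$. From (\ref{dN}) and (\ref{dirac}) we obtain
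\be
\p_I\calN^{ij}=2\pi K_I^iK_I^j,\qquad
\p_I\bp_J\calN^{ij}=2\pi\mu\,h_{IJ}\,K_I^{(i}\tK_J^{j)},
\label{pref}
\ee
where the brackets denote symmetrization with weight one. Setting $J=I$ proves (\ref{main}) for every diagram and every $\mu>0$. By (\ref{bound}), the coefficient $h_{II}$ never vanishes, and it equals $1+O(e^{-2\mu\ell_I})$ at large $\mu$.

Let us specialize to the cubic vertex with $\alpha_1,\alpha_2>0$. Here $n=1$, so (\ref{orth}) and positivity force $h=1$. By (\ref{fact}) and (\ref{dN}), $\p_1$ and $\bp_1$ multiply $N_{AB}$ by $-\frac\mu2(\lambda_A+\lambda_B)$ and $-\frac\mu2(\lambda_A^{-1}+\lambda_B^{-1})$ respectively. Hence
\be
K^{(i}\tK^{j)}=\frac1{16\pi\mu}\sum_{A,B}
\bigl[(E_A+E_B)^2-(k_A+k_B)^2\bigr]N_{AB}\,a_A^{i\dagger}a_B^{j\dagger}.
\ee
In this form the prefactor simply rescales each $N_{AB}$ in the exp basis.

To recover \cite{LMP}, put $\rho_1=0$ and choose the origins of $\sigma$ so that $\sigma\to-\sigma$ is a symmetry of the vertex. This reflection fixes the two incoming rays at $P_1$, so it acts as $z\to-\bar z$. With $-A=(r,-m)$ we get $K_{-A}=-\tK_A$, and (\ref{energy}) becomes
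\be
K^{(i}\tK^{j)}=\frac1{8\pi}\sum_{A,B}(E_A+E_B)\,N_{A,-B}\,a_A^{i\dagger}a_B^{j\dagger}.
\ee
The map $B\to-B$ is $+1$ on the cos modes and $-1$ on the sin modes. This is therefore the cos/sin energy-difference rule.

As a check, (\ref{fact}) gives $K_{-A}=K_A/\lambda_A$. Up to the sign convention for the sin modes, the ratio of the sin and cos coefficients is then
\be
i\,\frac{\lambda_A-1}{\lambda_A+1}=i\,\frac{\omega_A-\mu\alpha_r}{m}.
\ee
This is the relation $F^-=iUF^+$ of \cite{P,LMP}, including the factor $i$.

The cos/sin rule thus relies on $n=1$ and on a reflection symmetry, while (\ref{pref}) needs neither.

\section{Dependence on the interaction points}

Let us now close the system of equations. Let $C_I$ be the projector onto the $I$-th entry, and put $A_I=(\p_Ih)h^{-1}$, which is antisymmetric by (\ref{orth}). Equation (\ref{dirac}) says that $\p_I\tK_A=\frac\mu2h^{\rm T}C_IK_A$ and $\bp_JK_A=\frac\mu2hC_J\tK_A$. Using $K_A=-\lambda_Ah\tK_A$ and its derivative, we find
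\be
\p_IK_A=\Bigl(A_I-\frac{\mu\lambda_A}{2}C_I\Bigr)K_A,\qquad
\bp_JK_A=-\frac{\mu}{2\lambda_A}\,hC_Jh^{-1}K_A .
\label{lax}
\ee

The vectors $K_A$ span $\mathbb C^n$. Indeed, if $\sum_Ic_IK_{IA}=0$ for all $A$, then $\sum c_Iu_I$ vanishes on the strings by (\ref{uend}). It then vanishes everywhere by analyticity, so $c=0$.

Now compare $\bp_J\p_IK_A$ with $\p_I\bp_JK_A$. The terms in $\lambda_A^{-1}$ cancel, because $\p_I(hC_Jh^{-1})=[A_I,hC_Jh^{-1}]$. What remains is a matrix independent of $A$ which annihilates every $K_A$. Consequently
\be
\bp_J\bigl(\p_Ih\,h^{-1}\bigr)=\frac{\mu^2}{4}\bigl[hC_Jh^{-1},C_I\bigr].
\label{tt}
\ee
These are the $tt^*$ equations, and (\ref{orth}) is their reality condition. The spectral parameter in (\ref{lax}) is fixed by the energy and momentum of the oscillator.

The off-diagonal part of $\beta$ is also determined by $h$. For $J\neq I$, the coefficient of $\chi_+$ at $P_J$ in (\ref{had}) gives $\p_IK_{JA}=-\beta_{IJ}K_{IA}$. Comparing with (\ref{lax}), we get $\beta_{IJ}=(A_I)_{IJ}$.

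It remains to find the determinant factor $Z$. By this we mean the vacuum amplitude for one transverse direction, obtained by sewing normalized Gaussian cubic vertices at distinct times. We drop the zero-point energies, which contribute to $\log Z$ only linearly in the $\tau_I$. We absorb the propagators into the positions of the vertices. By (\ref{pref}) with $h=1$, the derivatives then act on the $I$-th vertex by the insertions
\be
\p_I\to2\pi K_I^2,\qquad \bp_I\to2\pi\tK_I^2,\qquad
\p_I\bp_I\to4\pi^2K_I^2\tK_I^2+2\pi\mu K_I\tK_I .
\ee
Here $K_I$ and $\tK_I$ are the creation operators of that cubic vertex.

After sewing, their contractions are those of $i\p_zX$ and $i\p_{\bar z}X$, which we read from (\ref{u}). At coincident points the contraction inside the cubic vertex itself, where $h=1$, must be subtracted. This gives
\be
\langle K_I\tK_J\rangle=\frac{\mu}{8\pi}(h_{IJ}-\delta_{IJ}),\qquad
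\langle K_IK_J\rangle=-\frac{\beta_{IJ}}{4\pi}\quad(I\neq J).
\ee
By Wick's theorem, $\p_I\bp_J\log Z=8\pi^2\langle K_I\tK_J\rangle^2+2\pi\mu\,\delta_{IJ}\langle K_I\tK_I\rangle$, and similarly for two holomorphic derivatives. The result is
\be
\p_I\bp_J\log Z=\frac{\mu^2}{8}\bigl(h_{IJ}^2-\delta_{IJ}\bigr),\qquad
\p_I\p_J\log Z=\frac12\beta_{IJ}^2\quad(I\neq J).
\label{Z}
\ee
Translation invariance, $\sum_I\p_I\log Z=0$, supplies the remaining second derivatives.

\section{Tree diagrams}

In this section we show that (\ref{tt}), with suitable boundary conditions, has only one solution at genus zero. We assume that $M\geq4$ and that no proper partial sum of the $\alpha_r$ vanishes. The Mandelstam map is
\be
\rho(y)=\sum_{r=1}^{M-1}\alpha_r\log(y-x_r),\qquad
\rho'(y)=\frac{Q(y)}{p(y)},\qquad p(y)=\prod_{r=1}^{M-1}(y-x_r).
\ee
The polynomial $Q$ has degree $n$ and leading coefficient $-\alpha_M$. Its zeros $y_I$ are the interaction points, and they never coincide with a puncture.

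We fix generic $x_2,\dots,x_{M-1}$ and let $x=x_1$ vary. Interaction points then collide at only finitely many values of $x$. Since $\p\rho_I/\p x=-\alpha_1/(y_I-x)$, equation (\ref{tt}) implies
\be
\p_{\bar x}\bigl(\p_xh\,h^{-1}\bigr)=\frac{\mu^2}{4}\bigl[h\bar\Phi h^{-1},\Phi\bigr],\qquad
\Phi={\rm diag}\Bigl(\frac{\alpha_1}{x-y_I}\Bigr).
\label{hit}
\ee

The matrix $h$ depends on the order of the $y_I$ and on the signs of the $z_I$. To remove this dependence, let $z_I'=dz_I/dy$ at $y_I$, so that $z_I'^2=Q'(y_I)/p(y_I)$. We define the single-valued matrix
\be
H=VhV^\dagger,\qquad V_{kI}=\frac{y_I^k\,z_I'}{Q'(y_I)},\qquad k=0,\dots,n-1 .
\ee
The entry $V_{kI}$ is the coefficient of $1/z_I$ in $y^k/Q(y)$. The string solution has the following two properties.
\begin{quote}
(a) $H$ is bounded near every collision of interaction points.

(b) $h$ is bounded as $x\to x_2,\dots,x_{M-1},\infty$.
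\end{quote}

To prove (a), use $v'=\vartheta(y)\,y^k/Q(y)$ in (\ref{min}). Here $\vartheta$ is a fixed cutoff, equal to one near the zeros of $Q$ and to zero near the punctures. We get
\be
2\pi\mu H_{kk}\leq\int\Bigl(4|\p_{\bar y}\vartheta|^2\Bigl|\frac{y^k}{Q}\Bigr|^2
+\mu^2\Bigl|\frac{\vartheta\,y^k}{p}\Bigr|^2\Bigr)d^2y,
\ee
which stays bounded when zeros of $Q$ collide. Positivity of $H$ then bounds the other entries.

In the limits of (b), the diagram becomes a cubic vertex and a generic $(M-1)$-string diagram joined by a long cylinder. The radii $\ell_I$ are bounded below, so (b) follows from (\ref{bound}).

Now let $h'$ be any positive Hermitian orthogonal solution of (\ref{hit}), smooth away from the collisions. Suppose that $H'=Vh'V^\dagger$ is single-valued and that (a) and (b) hold for $h'$. We shall show that $h'=h$.

Put $S=h'h^{-1}=h'\bar h$. We first check that $\tr S$ is bounded. Near the punctures this follows from (b). Near a collision we write
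\be
\tr S=\tr\bigl(H'\bar\eta^{-1}\bar H\eta^{-1}\bigr),\qquad
\eta_{kl}=(VV^{\rm T})_{kl}=\oint\frac{dy}{2\pi i}\frac{y^{k+l}}{Q(y)p(y)},
\ee
where the contour encloses only the zeros of $Q$. The matrix $\eta$ is regular at the collision. By the Vandermonde formula, $\det\eta=\pm\alpha_M^{-n}/\prod_Ip(y_I)\neq0$. So (a) bounds $\tr S$ there as well.

Next we show that $\tr S$ is subharmonic, following \cite{Sim}. With respect to the inner product $a^\dagger h^{-1}b$, the matrix $S$ is positive and the adjoint of $\Phi$ is $\Phi^*=h\bar\Phi h^{-1}$. Let $\nabla S=\p_xS-[\p_xh\,h^{-1},S]$, whose adjoint is $\p_{\bar x}S$. The difference of the equations (\ref{hit}) for $h'$ and $h$ is
\be
\p_{\bar x}\bigl(\nabla S\,S^{-1}\bigr)=\frac{\mu^2}{4}\bigl[S\Phi^*S^{-1}-\Phi^*,\Phi\bigr].
\ee
Multiply by $S$ and take the trace in an orthonormal eigenbasis of $S$, with eigenvalues $S_a>0$. This gives
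\be
\p_x\p_{\bar x}\,\tr S=\tr\bigl(\nabla S\,S^{-1}(\nabla S)^*\bigr)
+\frac{\mu^2}{4}\sum_{a,b}|\Phi_{ab}|^2\frac{(S_a-S_b)^2}{S_a}\geq0 .
\ee

A bounded subharmonic function on a sphere with finitely many points removed is constant. Hence both terms vanish, and $S$ commutes with $\Phi$. The eigenvalues of $\Phi$ are distinct, so $S$ is diagonal in the original basis. Then $1=h'h'^{\rm T}=Shh^{\rm T}S=S^2$, and positivity gives $S=1$.

In summary, for every such tree diagram and every $\mu>0$, the matrix $h$ is the unique positive Hermitian orthogonal solution of (\ref{hit}) with single-valued $H$ and with properties (a) and (b). Non-generic positions of the punctures follow by continuity.

\section{Four-string process}

For $n=2$ the result can be made more explicit. A positive Hermitian orthogonal $2\times2$ matrix has the form
\be
h=\begin{pmatrix}\cosh\varphi&-i\sinh\varphi\\ i\sinh\varphi&\cosh\varphi\end{pmatrix},
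\qquad\varphi\in\mathbb R .
\ee
It depends on $\rho_1$ and $\rho_2$ only through $\zeta=\rho_1-\rho_2$, and $\beta_{12}=-i\p_\zeta\varphi$. Equations (\ref{tt}) and (\ref{Z}) become
\be
\p_\zeta\p_{\bar\zeta}\varphi=\frac{\mu^2}{8}\sinh2\varphi,\quad
\p_\zeta\p_{\bar\zeta}\log Z=\frac{\mu^2}{8}\sinh^2\varphi,\quad
\p_\zeta^2\log Z=\frac12(\p_\zeta\varphi)^2 .
\label{sg}
\ee
These hold also for the one-loop two-string diagram, with its other two real moduli held fixed.

For the four-string tree diagram, set $x_2=0$, $x_3=1$ and $\alpha_{rs}=\alpha_r+\alpha_s$. Then $Q(0)=\alpha_2x$, $Q(1)=\alpha_3(1-x)$ and $Q(x)=\alpha_1x(x-1)$. It follows that
\be
\Bigl(\frac{d\zeta}{dx}\Bigr)^2=\frac{D(x)}{x^2(x-1)^2},\qquad
D(x)=\alpha_4^2(y_1-y_2)^2=(\alpha_{12}+\alpha_{23}x)^2+4\alpha_2\alpha_4x .
\ee
The discriminant of $D$ is $16\alpha_1\alpha_2\alpha_3\alpha_4\neq0$. So there are exactly two collision points, and each is a simple zero of $D$.

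We first fix the sign of $\varphi$. The values of $Q$ above give $p(y_1)p(y_2)=\kappa^2x^2(x-1)^2$, where $\kappa$ is a fixed square root of $\alpha_1\alpha_2\alpha_3/\alpha_4^3$. Since $(z_2'/z_1')^2=-p(y_1)/p(y_2)$, we may choose
\be
\frac{z_2'}{z_1'}=i\nu,\qquad \nu=\frac{p(y_1)}{\kappa\,x(x-1)} .
\ee
With this rule, exchanging $y_1$ and $y_2$ also reverses the relative sign of $z_1$ and $z_2$. Each of these operations reverses $\varphi$, so $\varphi$ is single-valued in $x$.

At a collision $y_1=y_2=y_*$, and $\nu^2=1$. There $Q=-\alpha_4(y-y_*)^2$, which gives $x=-\alpha_4y_*^2/\alpha_2$ and $x-1=\alpha_4(y_*-1)^2/\alpha_3$. Therefore
\be
\nu=-\frac{\alpha_3}{\kappa\alpha_4^2}\,\frac{\alpha_2+\alpha_4y_*}{y_*-1}.
\ee
This function of $y_*$ is injective because $\alpha_{24}\neq0$, and the two collisions have different $y_*$. Hence $\nu=+1$ at one zero of $D$, which we call $x_+$, and $\nu=-1$ at the other, which we call $x_-$.

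Now we apply (a) to the pole data of $1/Q$ and of $(y-y_2)/Q$. It says that
\be
\frac{e^{\varphi}|1+\nu|^2+e^{-\varphi}|1-\nu|^2}{|Q'(y_1)p(y_1)|}
\qquad\mbox{and}\qquad
\Bigl|\frac{Q'(y_1)}{p(y_1)}\Bigr|\cosh\varphi
\ee
are bounded near $x_\pm$. Since $|Q'(y_1)|=|D|^{1/2}$, the first expression bounds $e^{\pm\varphi}$ above by a multiple of $|x-x_\pm|^{1/2}$. The second bounds it below in the same way. Consequently, $\varphi$ solves
\be
\begin{gathered}
\p_x\p_{\bar x}\varphi=\frac{\mu^2}{8}\,\frac{|D(x)|}{|x(x-1)|^2}\,\sinh2\varphi,\\
\varphi=\pm\tfrac12\log|x-x_\pm|+O(1)\ \mbox{ near }x_\pm,\qquad
\varphi=O(1)\ \mbox{ near }0,1,\infty .
\end{gathered}
\label{bvp}
\ee
It is the only real solution. Indeed, the square of the difference of two solutions is bounded, and is strictly subharmonic wherever it is non-zero. The same type of equation appears, for a different reason, in the classical three-point function of heavy strings in AdS \cite{JW}.

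Let us finally show that $\varphi$ determines the Neumann coefficients. Take $A=(r,m)$. Consider the channel in which strings $r$ and $s$ meet at $P_1$, and $P_2$ lies at the other end of a cylinder of length $T$. We keep $\rho_1$ fixed. The sewn internal modes are suppressed at least by $e^{-\mu T}$, so
\be
K_A\to(K_A^{\rm cubic},0)^{\rm T}\qquad(T\to\infty),
\label{init}
\ee
where $K_A^{\rm cubic}$ is known explicitly \cite{HSSV,LSS}. If $K'$ is another solution of (\ref{lax}) with the same $\lambda_A$, taking the trace of (\ref{lax}) gives
\be
\det(K_A,K')={\rm const}\cdot e^{-E_A(\tau_1+\tau_2)-ik_A(\sigma_1+\sigma_2)} .
\label{wr}
\ee
There are two cases.

If $r$ is not the longest string, we can choose $s$ to be longer and of opposite orientation. Then $E_A\tau_2\to-\infty$, and the exponential in (\ref{wr}) grows. So every solution that is bounded as $T\to\infty$ is proportional to $K_A$.

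If $r$ is the longest string, we use instead that $K_A$ is periodic under the full twist $\sigma_2\to\sigma_2+2\pi\alpha_{rs}$. The exponential in (\ref{wr}) is not periodic unless $m\alpha_s/\alpha_r\in\mathbb Z$. Outside this exception, every periodic solution is proportional to $K_A$.

In both cases (\ref{init}) fixes the normalization, because $K_A^{\rm cubic}\neq0$. To see this, suppose that $K_A^{\rm cubic}=0$. Then the first equation of (\ref{key}) and its $\bp$ counterpart would make $w_A$ a single exponential on the whole cubic vertex. In the first case that exponential grows on the internal string, and in the second it is not periodic on string $s$.

The exceptional modes with $m\neq0$ follow by continuity in the $\alpha$'s. For the zero mode of the longest string, note that $e^{\mp\mu\tau}$ is a global solution with $K_I=0$. Hence $\sum_t\sqrt{|\alpha_t|}\,K_{(t,0)}=0$, where $t$ runs over the strings of one orientation. This determines the last vector.

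The coefficients $N_{AB}$ now follow from (\ref{fact}). When $\lambda_A+\lambda_B=0$, they follow instead by integrating (\ref{dN}) from their cubic values at $T=\infty$. The determinant follows from (\ref{sg}), with $Z\to1$ as $T\to\infty$ in each channel.

We can test these formulae at a collision. There $\zeta\propto(x-x_\pm)^{3/2}$, so $\varphi\simeq\pm\frac13\log|\zeta|$, and (\ref{sg}) gives $Z\propto|\zeta|^{-1/36}$. At short distances the mass is irrelevant, and a branch point of order $k$ has dimension $\Delta_k=(k-1/k)/12$. The expected exponent is $\Delta_3-2\Delta_2=-1/36$, in agreement with our result.

\section{Conclusion}

We have extended the factorization of the Neumann coefficients, and the interpretation of the prefactor, from the cubic vertex to all pp-wave light-cone diagrams. The symmetric bosonic prefactor is proportional to the Laplacian of the Neumann matrix in the position of the interaction point. The cos/sin energy difference of \cite{LMP} is the special case with one interaction point. The dependence on the interaction points is governed by the $tt^*$ equations, whose solution we fixed uniquely at tree level. For four strings the problem reduces to (\ref{bvp}) and the $2\times2$ linear system (\ref{lax}).

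We have characterized $\varphi$ but have not expressed it in closed form. At higher genus our equations do not describe the dependence on the remaining $2g$ real moduli, and we have not proved uniqueness there. A full superstring amplitude also requires the fermionic factor and the integration over moduli, which we leave for future work.

\end{document}
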